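\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Kl}{K_{\mathrm{list}}}
\newcommand{\Ku}{K_{\mathrm{uniq}}}
\newcommand{\Kc}{K_{\mathrm{count}}}
\DeclareMathOperator{\ran}{ran}

\title{Heterogeneous Cryo-EM using Third Moments:\\ The $S^2/4$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a mixture of $K$ three-dimensional structures, each described on $S$ spherical shells with angular bandlimit $L$, and observed through tomographic projections in uniformly random directions. Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein conjectured that moments of order at most three resolve as many structures as a parameter count allows, which is about $S^2/4$. We prove that this threshold is exact when $S\ge5$ and $L$ exceeds a polynomial in $S$: a generic mixture is then determined if and only if $K<S^2/4$. We also prove that the threshold is asymptotically correct as $S\to\infty$, uniformly in $L\ge2$. Both results give unique recovery, up to a rotation or reflection of each structure. The main tool is a semi-algebraic dimension count in which parts of the unknown signal serve as generic windows.
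\end{abstract}

\section{Introduction}

Orbit recovery asks for a signal from data in which it has been moved by unknown elements of a group. When the noise is large, the group elements cannot be estimated, and one has to work with invariants. The lowest degree at which polynomial invariants identify the signal then governs the number of observations needed \cite{BBK}.

The leading example is single-particle cryo-electron microscopy (cryo-EM), where one records noisy projections of randomly rotated copies of a molecule. Kam \cite{Kam} proposed to reconstruct the molecule from low-order moments of these images. In practice a sample often contains several conformations, and only a weighted sum of their moments can be measured. How many structures can be recovered from that sum?

Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein \cite{BBK} studied this question for structures given on $S$ shells with bandlimit $L$. From computations in small cases they conjectured that third moments determine a generic mixture, up to finitely many possibilities, whenever there are at least as many equations as unknowns. Their Table~1 records this threshold as $K\le S^2/4$. They also conjectured that the mixture can be de-mixed uniquely in the regimes of interest.

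Later theorems concern a single structure. Fan, Lederman, Sun, Wang and Xu \cite{Fan} proved local identifiability from third moments. Bendory, Edidin, Katz and Kreymer \cite{BEKK} proved uniqueness from three shells when there is no projection. The model with projection is taken up in the recent preprint \cite{Provable}. Heterogeneity is listed as an open direction in \cite{BEKK,WW}, and to our knowledge the conjectured threshold had been confirmed only by computer, for small sizes. We claim no novelty for $K=1$.

Our approach comes from the work of Balan and Tsoukanis \cite{BT} on sorted coorbit embeddings. To show that generic windows separate orbits, they lift the bad windows to an incidence set, bound its semi-algebraic dimension, and project back. This technique goes back to \cite{BCE} and is developed in \cite{DG}. In cryo-EM there are no windows to choose. However, the unknown signal is itself generic, and parts of it can act as windows for the remainder. We use the high frequencies as windows for the low ones, and one shell as a window for the other shells.

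Three further ideas are borrowed. Frequency marching is used for related problems in \cite{BBK,Fan,BEKK}. The stabilization argument in Proposition~\ref{manyshells} is due to \AA dlandsvik \cite{Ad} and, in equivariant form, to Taveira Blomenhofer and Casarotti \cite{TBC}. The passage from a Hessian condition to unique de-mixing follows \cite{CC,CO,BBK}.

Section~\ref{sec2} describes the model and states the results, which are proved in Section~\ref{sec3}. Section~\ref{sec4} gives two applications. The Appendix collects the facts from geometry that we use.

\section{Notations and Statement of Main Results}\label{sec2}

Let $H_\ell$ be the space of real spherical harmonics of degree $\ell$ on the unit sphere of $\R^3$. Integrals over the sphere use the uniform probability measure, and we write
\[
\ip uv=\int uv,\qquad [u,v,z]=\int uvz .
\]
Fix $S\ge2$ and $L\ge2$. Let $\Vc=H_1\oplus\dots\oplus H_L$, of dimension $d=L(L+2)$. A \emph{signal} is a tuple $f=(f_1,\dots,f_S)\in V:=\Vc^S$. We denote by $f_{\ell,a}\in H_\ell$ the part of the \emph{shell} $f_a$ at \emph{level} $\ell$. The letters $a,b,c$ index shells.

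By the Fourier slice theorem, a projection image is the restriction of every shell to a great circle:
\[
g_a(\varphi)=f_a\big(R\,e(\varphi)\big),\qquad e(\varphi)=(\cos\varphi,\sin\varphi,0),
\]
where $R$ is uniformly distributed on $SO(3)$. This is the model of \cite{BBK}. In the Fourier domain the odd levels carry a factor $\sqrt{-1}$. That factor only rescales the odd part of each image, so we omit it.

A \emph{mixture} is a pair $\theta=(w,\ff)$ with $w\in(0,\infty)^K$ and $\ff=(f^1,\dots,f^K)\in V^K$. Its \emph{moments} are the $w$-weighted sums of the moments of orders $0,1,2,3$ of the images of the $f^j$. The moment of order zero is $\sum_jw_j$, so normalizing the weights would change nothing. Two mixtures are \emph{equivalent} if they agree after reordering the components and applying an element of $O(3)$ to each. Equivalent mixtures have the same moments. A property is \emph{generic} if it holds outside a proper algebraic subset.

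\begin{defin}
\emph{List recovery} holds for $K$ if, for generic $\theta$, the $K$-component mixtures with the same moments as $\theta$ form finitely many equivalence classes. \emph{Unique recovery} holds if they form one class. We let $\Kl(S,L)$ and $\Ku(S,L)$ be the largest $K\ge0$ such that the respective property holds for $1,\dots,K$.
\end{defin}

Modulo rotations, a weighted component has $D=Sd-2$ parameters. By Lemma~\ref{moments} and Remark~\ref{indep}, the number of linearly independent moments is
\begin{equation}\label{eq:N}
N=1+L\binom{S+1}2+\frac{L(L-1)S^3}4+\Big\lfloor\frac L2\Big\rfloor\frac{S^2}2+(L-2)S\binom{S+1}2+\binom{S+2}3 .
\end{equation}
Set
\[
\Kc(S,L)=\Big\lfloor\frac ND\Big\rfloor,\qquad
\kappa_L=\frac14-\frac{3L+10}{12L(L+2)} .
\]
The numbers $\kappa_L$ increase from $\kappa_2=1/12$ to the limit $1/4$. The conjecture of \cite{BBK} is that $\Kl=\Kc$.

\subsection{Main results}

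Throughout, $C$ denotes an absolute constant.

\begin{theor}\label{exact}
Let $S\ge5$.

a. If $L\ge CS^{11}$, then $\Kl(S,L)=\Kc(S,L)=\lceil S^2/4\rceil-1$.

b. If $L\ge CS^{36}$, then $\Ku(S,L)$ has the same value. Thus the moments determine a generic mixture up to equivalence if and only if $K<S^2/4$.
\end{theor}

\begin{theor}\label{uniform}
For all $S\ge2$ and $L\ge2$,
\[
\kappa_LS^2-C\min(SL^3,S^{7/4})\le\Ku\le\Kl\le\Kc\le\kappa_LS^2+CS .
\]
\end{theor}

\begin{theor}\label{shell}
For all $S\ge2$ and $L\ge2$, we have $\Ku(S+1,L)\ge\Kl(S,L)$.
\end{theor}

\begin{rem}
Theorems~\ref{exact} and~\ref{uniform} show that $\Ku/\Kc\to1$ whenever $S+L\to\infty$ with $S\ge5$. In particular $\Ku=(\frac14+o(1))S^2$ when both parameters grow, at any relative rate.
\end{rem}

\begin{rem}
We do not prove the exact equality $\Kl=\Kc$ outside the range of Theorem~\ref{exact}. The exponents $11$, $36$ and $7/4$ have not been optimized.
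\end{rem}

\section{Derivations of the Main Results}\label{sec3}

Projection mixes the levels, so we first degenerate the moments to a system that is triangular in $\ell$. In that system each high level is determined by the levels below it. Near the threshold the low levels have too few equations of their own, and the main task is to determine them from the spare equations at higher levels.

\subsection{The moment map and its leading part}

A \emph{type} is a triple $\tau=(i,i',i+i')$ with $1\le i\le i'$ and $i+i'\le L$, or a triple $\tau=(k,k,2)$ with $2\le k\le L$. Let $U_\tau\subset(\R^S)^{\otimes3}$ consist of the tensors that are symmetric in the positions where $\tau$ has equal entries.

Let $\hat g_a(k)$ be the Fourier coefficients of the image, and put
\[
m^{abc}_{k_1,k_2,k_3}=\mathbb E\,\hat g_a(k_1)\hat g_b(k_2)\hat g_c(k_3).
\]
Rotations about the third axis show that this vanishes unless $k_1+k_2+k_3=0$. The half-turn about the first axis shows that it is unchanged when all $k_i$ change sign, so it is real. Define $m_\tau\in U_\tau$ by
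\[
m_{(i,i',i+i')}=m_{i,i',-i-i'},\qquad m_{(k,k,2)}=m_{k,-k,0}\ \ (k\ge3),\qquad m_{(2,2,2)}=m_{0,0,0}.
\]
Let $G_\ell(f)=(\ip{f_{\ell,a}}{f_{\ell,b}})_{a,b}$, and set
\[
\Phi(f)=\big(1,(G_\ell)_\ell,(m_\tau)_\tau\big),\qquad M(\theta)=\sum_jw_j\Phi(f^j).
\]
Adding up dimensions shows that the target has the dimension $N$ in \eqref{eq:N}.

\begin{lem}\label{moments}
The moments of $\theta$ and the vector $M(\theta)$ are linear functions of each other.
\end{lem}

\begin{proof}
First moments vanish. The second moments are
\[
\mathbb E\,g_a(\varphi)g_b(\psi)=\sum_\ell\ip{f_{\ell,a}}{f_{\ell,b}}P_\ell(\cos(\varphi-\psi)),
\]
with $P_\ell$ the Legendre polynomials, so they are equivalent to the $G_\ell$. Up to sign and order of the frequencies, the only third moments missing from $\Phi$ are $m_{1,-1,0}$ and $X_{ab;c}:=m^{abc}_{2,-2,0}$.

Given $Re(0)$, the point $Re(\varphi)$ is uniform on a circle around it. Since $f_c$ has mean zero,
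\[
\mathbb E\int_0^{2\pi}g_a(0)g_b(\psi)g_c(\varphi)\,|\sin\varphi|\,d\varphi=0\qquad\text{for }\psi=0,\pi .
\]
The Fourier coefficients of $|\sin\varphi|$ vanish at odd $k$ and are proportional to $1/(1-k^2)$ at even $k$. Hence the sum of $m^{abc}_{k_1,k_2,k_3}/(1-k_3^2)$ over even $k_3$ vanishes, both when $k_2$ is restricted to be odd and when it is restricted to be even.

The odd sum expresses $2m^{abc}_{1,-1,0}$ through the $m_\tau$. The even sum does the same for $2X_{ab;c}-\frac23(X_{ac;b}+X_{bc;a})$. Permuting $a,b,c$ cyclically gives a $3\times3$ system with eigenvalues $\frac23,\frac83,\frac83$, which can be solved for $X$.
\end{proof}

Define
\[
I_\tau(f)=\big([f_{\tau_1,a},f_{\tau_2,b},f_{\tau_3,c}]\big)_{a,b,c}\in U_\tau,\qquad
\Phi_0=\big(1,(G_\ell)_\ell,(I_\tau)_\tau\big).
\]

\begin{lem}\label{leading}
For each type $\tau$, the form $[\cdot,\cdot,\cdot]$ on $H_{\tau_1}\times H_{\tau_2}\times H_{\tau_3}$ is nondegenerate in each argument. Moreover there is $c_\tau\ne0$ such that
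\[
m_\tau\big((\epsilon^\ell f_{\ell,a})_{\ell,a}\big)=c_\tau\,\epsilon^{\tau_1+\tau_2+\tau_3}\big(I_\tau(f)+O(\epsilon)\big).
\]
\end{lem}

\begin{proof}
Let $y_{\ell,k}\in H_\ell\otimes\C$ represent, under the bilinear pairing, the $k$-th Fourier coefficient on the equator. It vanishes if $\ell<|k|$ or if $\ell-k$ is odd. The vector $y_{k,\pm k}$ is a nonzero multiple of $(x_1\mp\sqrt{-1}\,x_2)^k$, and $y_{2,0}$ is a nonzero multiple of $3x_3^2-1$. So the lowest levels that contribute to the three arguments of $m_\tau$ are $\tau_1,\tau_2,\tau_3$.

Let $y_1,y_2,y_3$ be the corresponding vectors. Up to a nonzero factor, $[y_1,y_2,y_3]$ is one of
\[
\int(1-x_3^2)^{i+i'},\qquad
\int(1-x_3^2)^k(3x_3^2-1)=\frac{-2k}{2k+3}\int(1-x_3^2)^k,\qquad
\int(3x_3^2-1)^3=\frac{16}{35}.
\]
None of these is zero. Thus the form is nonzero, and it is nondegenerate because each $H_\ell$ is irreducible.

By the Clebsch--Gordan rule it is the only invariant trilinear form up to scale. Averaging over $R$ is the orthogonal projection onto invariant tensors. Therefore $\mathbb E\prod_i\ip{u_i\circ R}{y_i}$ is a positive constant times $[u_1,u_2,u_3]\,[y_1,y_2,y_3]$.
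\end{proof}

\begin{rem}\label{indep}
The group $GL_S(\R)^L$ acts on $V$ by mixing the shells separately at each level, and $\Phi_0$ is equivariant. The summands of its target are irreducible. They are pairwise non-isomorphic, since the center acts on them by different characters. So every invariant subspace is a sum of some of them. In particular the values of $\Phi_0$ span $\R^N$, and by Lemma~\ref{leading} so do those of $\Phi$.
\end{rem}

\subsection{Two rank conditions}

We restrict attention to tuples $\ff$ whose components have finite stabilizers in $SO(3)$, which is a generic condition. Define
\[
J_\ff(\omega,\delta)=\sum_{j=1}^K\big(\omega_j\Phi(f^j)+d\Phi(f^j)\delta^j\big),\qquad(\omega,\delta)\in\R^K\times V^K .
\]
Up to rescaling $\delta^j$ by $w_j$, this is the differential of $M$. Its kernel contains the $3K$-dimensional space of \emph{trivial} variations, those with $\omega=0$ and $\delta^j=\Omega_jf^j$ for some $\Omega_j\in\so$. Consider the following conditions.
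\begin{itemize}
\item[(J)] Every element of $\ker J_\ff$ is trivial. Equivalently, $J_\ff$ has rank $KD$.
\item[(H)] Condition (J) holds and, for each $j$, every $v\in V$ with $d^2\Phi(f^j)(v,V)\subset\ran J_\ff$ belongs to $\so f^j$.
\end{itemize}
The same definitions apply to $\Phi_0$.

\begin{lem}\label{transfer}
If (J) or (H) holds for $\Phi_0$ at one tuple, then it holds generically for both $\Phi_0$ and $\Phi$.
\end{lem}

\begin{proof}
Rescale levels and coordinates as in Lemma~\ref{leading}. This gives invariant maps $\Phi_\epsilon$, polynomial in $\epsilon$, which reduce to $\Phi_0$ at $\epsilon=0$. For $\epsilon\ne0$ they differ from $\Phi$ by invertible linear maps of the source and target, and the source map commutes with rotations.

Condition (J) says that a rank is as large as possible, so it is Zariski open in $(\epsilon,\ff)$. Invariance gives $d^2\Phi_\epsilon(f)(\Omega f,u)=-d\Phi_\epsilon(f)\Omega u$. Hence, where (J) holds, (H) says that the map
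\[
v\mapsto d^2\Phi_\epsilon(f^j)(v,\cdot)\bmod\ran J_\ff
\]
has the smallest possible kernel. This is also Zariski open. A nonempty Zariski open set contains a point with $\epsilon\neq0$.
\end{proof}

\begin{lem}\label{list}
List recovery holds if and only if (J) holds generically for $\Phi$. In that case, let $\mathcal B$ be an $SO(3)^K$-invariant semi-algebraic set of mixtures with empty interior. Then for generic $\theta$ the fiber $M^{-1}(M(\theta))$ avoids $\mathcal B$.
\end{lem}

\begin{proof}
The space of mixtures has dimension $KD+3K$. If the generic rank of $M$ is less than $KD$, then the fiber through a generic point has dimension greater than $3K$. It therefore contains infinitely many classes.

Assume (J) holds generically. On the part of $\mathcal B$ where all stabilizers are finite, the fibers of $M$ have dimension at least $3K$. So the image of this part has dimension less than $KD$. A signal with infinite stabilizer is axially symmetric and has only $SL$ parameters up to rotation. So the rest of $\mathcal B$ has an image of dimension at most $(K-1)D+SL+1<KD$. Every nonempty open set has an image of dimension $KD$. Thus $M^{-1}(M(\mathcal B))$ has empty interior, which proves the second claim.

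Now let $\mathcal B$ be the set where a stabilizer is infinite or (J) fails. A fiber that avoids $\mathcal B$ is a semi-algebraic manifold of dimension $3K$. Its finitely many connected components are $SO(3)^K$-orbits.
\end{proof}

In particular $\Ku\le\Kl\le\Kc$.

\subsection{Frequency marching}

For $u\in H_i$ and $v\in H_{i'}$, let $u\cdot v$ be the component of $uv$ in $H_{i+i'}$. Then $[u,v,z]=\ip{u\cdot v}z$ for $z\in H_{i+i'}$. With this product,
\[
\Hc=\bigoplus_{\ell\ge0}H_\ell\cong\R[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2)
\]
is an integral domain generated by $H_1$. A parametrization of the complex conic identifies $H_\ell\otimes\C$ with the polynomials of degree at most $2\ell$ in one variable $\zeta$, compatibly with products.

Let $A_k=H_k^K$, with the componentwise product and the sum of the inner products. We write $\ff_{k,a}=(f^j_{k,a})_j\in A_k$, and similarly $\delta_{k,a}$. A vector $\omega\in\R^K$ acts diagonally on $A_k$. For $\Phi_0$, every element of $\ker J_\ff$ satisfies
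\begin{gather}
\ip{\delta_{k,a}}{\ff_{k,b}}+\ip{\ff_{k,a}}{\delta_{k,b}}+\ip{\omega\ff_{k,a}}{\ff_{k,b}}=0,\label{eq:G}\\
\ip{\delta_{i,a}\cdot\ff_{k-i,b}+\ff_{i,a}\cdot\delta_{k-i,b}+\omega\ff_{i,a}\cdot\ff_{k-i,b}}{\ff_{k,c}}+\ip{\ff_{i,a}\cdot\ff_{k-i,b}}{\delta_{k,c}}=0.\label{eq:C}
\end{gather}
Suppose the products $\ff_{i,a}\cdot\ff_{k-i,b}$ span $A_k$. If $\omega=0$ and $\delta$ vanishes below level $k$, then \eqref{eq:C} forces $\delta$ to vanish at level $k$. We call this step \emph{marching}.

\begin{lem}\label{span}
Let $r\ge0$ be an integer and assume
\[
4\max(K,S)(k+1)\le S^2(k-2r-4).
\]
Then, for generic $\ff$, the products $\ff_{i,a}\cdot\ff_{k-i,b}$ with $k/2<i<k-r$ span $A_k$. The assumption holds if $S\ge5$, $K<S^2/4$ and $k\ge(2r+5)S^2$.
\end{lem}

\begin{proof}
It suffices to give one complex example. There are at least $k/2-r-1$ admissible values of $i$. Among them choose disjoint sets $Z_0,Z_1$ of a common size $m$ with $4m\ge k-2r-4$. Then $mS\ge k+1$ and $mS^2\ge K(k+1)$. Put $\sigma_i=0$ for $i\in Z_0$ and $\sigma_i=2(k-i)$ for $i\in Z_1$, and set
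\[
f^j_{k-i,b}=j^{\,b-1}\zeta^{\sigma_i}.
\]

List the pairs $(j,e)$ with $1\le j\le K$ and $0\le e\le k$ lexicographically, and deal them cyclically to the $mS$ slots $(i,a)$ with $i\in Z_0$. Deal the pairs with $k\le e\le2k$ to the slots with $i\in Z_1$ in the same way. Each slot receives at most $S$ pairs, and these have distinct values of $j$.

Set $f^j_{i,a}=\zeta^{e-\sigma_i}$ if $(j,e)$ was dealt to $(i,a)$, and $f^j_{i,a}=0$ otherwise. The exponents lie in $[0,2i]$. The definitions do not conflict, because $k-i<k/2<i$.

For a fixed slot, the $S$ products have Vandermonde coefficients $j^{\,b-1}$. Their span therefore contains the monomial $\zeta^e$ in component $j$ for every pair $(j,e)$ in that slot. These monomials span $A_k\otimes\C$.

For the last assertion, use $4\max(K,S)\le S^2-1$.
\end{proof}

\begin{lem}\label{single}
If $S\ge3$, then $\Kl(S,L)\ge1$.
\end{lem}

\begin{proof}
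We verify (J) for $\Phi_0$ and $K=1$. The constant coordinate gives $\omega=0$. The $f_{1,a}$ span $H_1$, so \eqref{eq:G} shows that $\delta$ is trivial at level one. Subtract this trivial variation. It remains to march.

The products span $H_2=H_1\cdot H_1$. For $k\ge3$, $1\le i<k/2$ and $a,b\le3$, take
\[
f_{i,a}=\zeta^{a-1},\qquad f_{k-i,b}=\zeta^{\max(0,\,2k-9i+3b-2)} .
\]
For a given $i$, the products include all nonnegative exponents from $2k-9i+1$ to $2k-9i+9$. Since $9\lfloor(k-1)/2\rfloor\ge2k+1$, they span $H_k\otimes\C$. So generic products span at every level.
\end{proof}

We shall also use the following fact. Gram matrices span the symmetric $S\times S$ matrices, so
\begin{equation}\label{eq:gram}
G_1(f^1),\dots,G_1(f^K)\ \text{ are linearly independent for generic $\ff$ if }K\le S^2/4 .
\end{equation}

\subsection{Using the high levels as windows}

The next lemma is the lift-and-project count of \cite{BCE,DG,BT}, in the form we need.

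\begin{lem}\label{windows}
Let $\Nc_0\subset\Nc$ and $Y_1,\dots,Y_p$ be finite-dimensional real vector spaces with $\dim\Nc\le p$. For $\nu\le p$ let $F_\nu$ be a polynomial map on $\Nc\times Y_\nu$ that is linear in its first argument. Assume $F_\nu(\xi,\cdot)\not\equiv0$ for all $\nu$ and all $\xi\notin\Nc_0$. Then, for generic windows $y_1,\dots,y_p$, the equations $F_\nu(\xi,y_\nu)=0$, $\nu\le p$, imply $\xi\in\Nc_0$.
\end{lem}

\begin{proof}
Consider the set of all $(\xi,y_1,\dots,y_p)$ that solve the equations and have $\|\xi\|=1$ and $\xi\notin\Nc_0$. Its fiber over each $\xi$ has codimension at least $p$ in $\prod Y_\nu$. So its dimension is at most $(p-1)+\sum\dim Y_\nu-p$. The bad windows are its projection to $\prod Y_\nu$, which has positive codimension.
\end{proof}

To verify the hypothesis of Lemma~\ref{windows} we use the following rigidity property of $\Hc$.

\begin{lem}\label{derivation}
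Let $m\ge2$, and let $f,v$ be signals such that the $f_{1,a}$ span $H_1$. Suppose there are linear maps $B_k:H_k\to H_k$, for $k$ in an interval of $m+1$ consecutive integers, such that
\begin{equation}\label{eq:comm}
v_{\ell,a}\cdot u=B_{k+\ell}(f_{\ell,a}\cdot u)-f_{\ell,a}\cdot B_ku\qquad(u\in H_k)
\end{equation}
whenever $k$ and $k+\ell$ lie in the interval. Then there are $\Omega\in\so$ and $\beta\in\R$ such that $v_{\ell,a}=(\Omega+\beta\ell)f_{\ell,a}$ for all $\ell\le m$ and all $a$.
\end{lem}

\begin{proof}
Let $k$ be the first integer of the interval. Let $P$ be a polynomial in the variables $f_{\ell,a}$ that is homogeneous of total level $\ell'\le m$. By \eqref{eq:comm} and the Leibniz rule for commutators,
\[
dP(f)v\cdot u=B_{k+\ell'}(P(f)\cdot u)-P(f)\cdot B_ku .
\]
Since $\Hc$ is a domain, $P(f)=0$ implies $dP(f)v=0$.

Apply this first to the linear relations among the $f_{1,a}$. We obtain $v_{1,a}=Tf_{1,a}$ for a linear map $T$ of $H_1$. The relation $\sum x_i\cdot x_i=0$ then gives $\sum x_i\cdot Tx_i=0$. So the symmetric part of $T$ is scalar, and $T=\Omega+\beta$.

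The map acting as $\Omega+\beta\ell$ on $H_\ell$ is a derivation of $\Hc$. Each $f_{\ell,a}$ is a polynomial in the $f_{1,b}$, and differentiating this relation gives the claim.
\end{proof}

For the rest of this subsection assume $S\ge5$ and $K<S^2/4$. Given integers $m\ge5S^2$ and $p\ge1$, put
\begin{equation}\label{eq:layout}
r=p(m+1),\qquad n=(2r+5)S^2 .
\end{equation}
Cut the levels $n,\dots,n+r-1$ into $p$ intervals of $m+1$ levels each. The part of $\ff$ in the $\nu$-th interval is the \emph{$\nu$-th window}. By Lemma~\ref{span}, a generic $\ff$ has two properties:
\begin{enumerate}
\item the products span $A_k$ for every $k>m$;
\item for $n\le k<n+r$, the space $A_k$ has a basis of products whose factors both have level below $n$.
\end{enumerate}

\begin{prop}\label{propJ}
There is $L_1$ with $5S^2\le L_1\le CS^{11}$ such that (J) holds generically for $\Phi_0$ whenever $L\ge L_1$.
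\end{prop}

\begin{proof}
Use \eqref{eq:layout} with $m=5S^2$ and $p=K(1+Sm(m+2))$, and put $L_1=n+r$. Fix the levels of $\ff$ below $n$ generically.

Let $\Nc$ be the kernel of $J_\ff$ for bandlimit $n-1$, and let $\Nc_0$ be its subspace of trivial variations. By marching, an element $\xi=(\omega,\delta)$ of $\Nc$ is determined by $\omega$ and the levels up to $m$. So $\dim\Nc\le p$.

Consider a kernel element for bandlimit $L$, with truncation $\xi\in\Nc$. For $n\le k<n+r$, apply \eqref{eq:C} to a fixed basis of products as in property 2. This gives
\begin{equation}\label{eq:E}
\delta_{k,c}=E_k(\xi)\,\ff_{k,c},
\end{equation}
where the operator $E_k(\xi)$ on $A_k$ is defined for all $\xi\in\Nc$, is linear in $\xi$, and \emph{does not depend on the windows}.

Now take the equations \eqref{eq:G} for $k$ in the $\nu$-th interval, and the equations \eqref{eq:C} for the types $(\ell,k,k+\ell)$ with $k$ and $k+\ell$ in that interval. Substitute \eqref{eq:E}. The left-hand sides form a map $F_\nu$ of $\xi$ and the $\nu$-th window only.

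Suppose $F_\nu(\xi,\cdot)\equiv0$. Fix $j$ and take windows supported in component $j$. Let $B_k$ be the $j$-th diagonal block of $E_k(\xi)$ plus $\omega_j/2$. Then \eqref{eq:G} says that $B_k$ is skew-symmetric, and \eqref{eq:C} becomes \eqref{eq:comm} with $f=f^j$ and $v=\delta^j$. By Lemma~\ref{derivation},
\[
\delta^j_{\ell,a}=(\Omega_j+\beta_j\ell)f^j_{\ell,a}\qquad(\ell\le m).
\]

For $h\in H_1$ let $X(h):H_k\to H_{k+1}$ be multiplication by $h$. By invariance, $\operatorname{tr}X(h)^TX(h')$ is a positive multiple of $\ip h{h'}$. Since the $B_k$ are skew-symmetric, $B_{k+1}X(h)-X(h)B_k$ is trace-orthogonal to $X(h)$. Thus $\ip{\delta^j_{1,a}}{f^j_{1,a}}=0$, and so $\beta_j=0$.

Equation \eqref{eq:G} at level one now reads $\sum_j\omega_jG_1(f^j)=0$, so $\omega=0$ by \eqref{eq:gram}. Hence $\xi$ agrees with a trivial variation up to level $m$, and therefore $\xi\in\Nc_0$.

By Lemma~\ref{windows}, for generic windows every kernel element is trivial below level $n$. By marching it is trivial.
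\end{proof}

\begin{prop}\label{propH}
If $L\ge CS^{36}$, then (H) holds generically for $\Phi_0$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the first component $f=f^1$. Take $\ff$ generic, so that (J) holds for all bandlimits from $L_1$ to $L$. Assume $d^2\Phi_0(f)(v,V)\subset\ran J_\ff$. For $h\in H_2$ define a symmetric operator $Q(h)$ on $H_k$ by $\ip{Q(h)u}z=[u,z,h]$, and extend this notation componentwise to $A_k$.

\textbf{Step 1.} We claim that for each $k>L_1$ there is a linear map $B_k:A_k\to H_k$ such that
\begin{align}
B_k(\ff_{i,a}\cdot\ff_{k-i,b})&=v_{i,a}\cdot f_{k-i,b}+f_{i,a}\cdot v_{k-i,b},\label{eq:H1}\\
B_k\ff_{k,b}&=v_{k,b},\label{eq:H2}\\
B_kQ(\ff_{2,a})\ff_{k,b}&=Q(f_{2,a})v_{k,b}+Q(v_{2,a})f_{k,b}.\label{eq:H3}
\end{align}

Regard $u\in H_k$ as a signal supported in shell $c$, and write $d^2\Phi_0(f)(v,u)=J_\ff(\omega,\delta)$. The left side vanishes in all coordinates that involve only levels below $k$. By (J) we may subtract a trivial variation so that $\omega=0$ and $\delta$ vanishes below level $k$.

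The coordinates of the types $(i,k-i,k)$ then give $\delta_{k,b}=0$ for $b\ne c$, and
\[
\ip{\ff_{i,a}\cdot\ff_{k-i,b}}{\delta_{k,c}}=\ip{v_{i,a}\cdot f_{k-i,b}+f_{i,a}\cdot v_{k-i,b}}u\quad\text{for all }i,a,b .
\]
Since the products span, $\delta_{k,c}=B_k^Tu$ for a linear map $B_k$ that is independent of $c$ and satisfies \eqref{eq:H1}. Given $b$, choose $c\ne b$. The $(c,b)$ entry of $G_k$ gives \eqref{eq:H2}, and the $(c,b,a)$ entry of type $(k,k,2)$ gives \eqref{eq:H3}.

\textbf{Step 2.} By \eqref{eq:H1} and \eqref{eq:H2}, the signal $v$ is determined by its levels up to $L_1$. Use \eqref{eq:layout} with $m=L_1$ and $p=Sm(m+2)$. Then $n+r\le CS^{36}$.

Let $\Nc$ be the space of signals $v$ of bandlimit $n-1$ for which \eqref{eq:H1} and \eqref{eq:H2} can be solved for all $L_1<k<n$. Then $\dim\Nc\le p$. This space contains the truncation $\Nc_0$ of $\so f$: take $B_k$ to be $\Omega$ applied to the first component.

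For $n\le k<n+r$, a basis as in property 2 determines $B_k$ through \eqref{eq:H1}, linearly in $v\in\Nc$ and independently of the windows. Then \eqref{eq:H2} determines $v_{k,b}$. Let $F_\nu$ collect the differences of the two sides of \eqref{eq:H3}, and of \eqref{eq:H1} for the types $(\ell,k,k+\ell)$, with $k$ and $k+\ell$ in the $\nu$-th interval.

Suppose $F_\nu(v,\cdot)\equiv0$. Take windows supported in the first component, and restrict $B_k$ to that component. We obtain \eqref{eq:comm} and
\[
Q(v_{2,a})=B_kQ(f_{2,a})-Q(f_{2,a})B_k .
\]
By Lemma~\ref{derivation}, $v_{\ell,a}=(\Omega+\beta\ell)f_{\ell,a}$ for $\ell\le m$. The last display gives $\operatorname{tr}Q(v_{2,a})Q(f_{2,a})=0$. By invariance and Lemma~\ref{leading}, this trace is a positive multiple of $\ip{v_{2,a}}{f_{2,a}}$. So $\beta=0$ and $v\in\Nc_0$.

By Lemma~\ref{windows}, for generic windows the original $v$ agrees with an element of $\so f$ below level $n$. It then agrees with it at all levels.
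\end{proof}

\subsection{The case of many shells}

Give a type $\tau$ the mass $\mu(\tau)=1$, $\frac12$ or $\frac16$ according as it has three, two or one distinct entries. Then $\dim U_\tau\ge\mu(\tau)S^3$. For $\Lambda\subset\{1,\dots,L\}$ put $d_\Lambda=\sum_{\ell\in\Lambda}(2\ell+1)$.

\begin{lem}\label{mass}
The total mass of all types is $\kappa_Ld$. The types with an entry in $\Lambda$ have total mass at least $\kappa_Ld_\Lambda$.
\end{lem}

\begin{proof}
Let $\mu_k$ be the mass of the types whose largest entry is $k$. Then $\mu_1=0$, $\mu_2=\frac23$, and $\mu_k=\frac k2$ for $k\ge3$. The sum is $L(L+1)/4-5/6=\kappa_Ld$.

Put $e_k=\mu_k-\kappa_L(2k+1)$, so that $\sum_ke_k=0$. Since $e_1<0$ and $\kappa_L$ increases with $L$, every initial sum of the $e_k$ is nonpositive. So every final sum is nonnegative.

We also have $e_k\le\frac12$ for all $k$. Indeed $e_2\le\frac14$, and $e_k$ increases for $k\ge3$. For $L\ge3$ the inequality $e_L\le\frac12$ is equivalent to $3L^2-5L-10\ge0$, which is true.

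Let $\Lambda\neq\emptyset$ and $\ell=\min\Lambda$. For each $k>\ell$, the type with entries $\ell,k-\ell,k$ meets $\Lambda$ and has mass at least $\frac12\ge e_k$. So the mass in question is at least
\[
\sum_{k\in\Lambda}\mu_k+\sum_{k>\ell,\ k\notin\Lambda}e_k=\kappa_Ld_\Lambda+\sum_{k\ge\ell}e_k\ge\kappa_Ld_\Lambda .\qedhere
\]
\end{proof}

\begin{prop}\label{manyshells}
If $1\le K\le\kappa_LS^2-5SL^3$, then (J) holds generically for $\Phi_0$.
\end{prop}

\begin{proof}
The hypothesis forces $S\ge2L+1$. So for generic $f$ the $f_{\ell,a}$ span $H_\ell$ for every $\ell$. Let $I=(I_\tau)_\tau$, $U=\bigoplus_\tau U_\tau$ and $\Tc(f)=\ran dI(f)\subset U$.

\textbf{Step 1: one signal.} Suppose $dI_\tau(f)\delta=0$, and let $\ell$ be an entry of $\tau$. Contract the corresponding index with a relation $\sum_a\lambda_af_{\ell,a}=0$. The nondegeneracy in Lemma~\ref{leading} gives $\sum_a\lambda_a\delta_{\ell,a}=0$. Therefore
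\begin{equation}\label{eq:T}
\delta_{\ell,a}=T_\ell f_{\ell,a}\quad\text{for a linear map $T_\ell$ of $H_\ell$.}
\end{equation}

Now suppose $dI(f)\delta=0$. The type $(1,1,2)$ gives $2\,x\cdot T_1x=-T_2^T(x\cdot x)$ for $x\in H_1$. Summing over $x=x_1,x_2,x_3$ shows that $T_1=\Omega+\beta$. After subtracting $\Omega f$ from $\delta$, we get $T_2=-2\beta$. The type $(2,2,2)$ forces $\beta=0$, and the types $(1,k-1,k)$ then force $T_k=0$. Thus $\ker dI(f)=\so f$.

\textbf{Step 2: invariant subspaces.} Let $W\subset U$ be a nonzero $GL_S(\R)^L$-invariant subspace. By Remark~\ref{indep}, it is the sum of the $U_\tau$ over a set of types, of total mass $\mu\ge\frac16$. Let $\Lambda$ be the set of levels that occur in no other type. Then $\mu\ge\kappa_Ld_\Lambda$ by Lemma~\ref{mass}.

If $dI(f)\delta\in W$, then \eqref{eq:T} holds for every $\ell\notin\Lambda$. Hence
\[
\dim(\Tc(f)\cap W)\le Sd_\Lambda+\sum_{\ell\le L}(2\ell+1)^2\le\mu\,(S/\kappa_L+54L^3).
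\]
Since $\dim W\ge\mu S^3$ and $54\kappa_L^2\le4$, we get
\begin{equation}\label{eq:slope}
\dim W\ge(\kappa_LS^2-4SL^3)\dim(\Tc(f)\cap W).
\end{equation}

\textbf{Step 3: independence.} We show, following \cite{Ad,TBC}, that the sum $\Tc(f^1)+\dots+\Tc(f^K)$ is direct for generic $\ff$. Let $\alpha_m$ be the generic dimension of
\[
Z(f^0;f^1,\dots,f^m)=\Tc(f^0)\cap\big(\Tc(f^1)+\dots+\Tc(f^m)\big).
\]
This sequence is nondecreasing and bounded by $Sd\le SL^3$. If the sum is not direct, then $\alpha_{K-1}>0$. So $\alpha_m=\alpha_{m+1}>0$ for some $m<K+SL^3$.

For this $m$, appending a generic signal to $f^1,\dots,f^m$ does not change $Z$. We can therefore replace these signals one at a time by new generic ones. It follows that $Z=Z(f^0)$ depends only on $f^0$.

Take $z\in Z(f^0)$ and write $z=t_1+\dots+t_m$ with $t_i\in\Tc(f^i)$. Each $t_i$ lies in the sum of the other $m$ spaces among $\Tc(f^0),\dots,\Tc(f^m)$, so $t_i\in Z(f^i)$. Thus
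\[
W=Z(f^1)+\dots+Z(f^m)
\]
contains $Z(f^0)$ for generic $f^0$. Consequently $W$ is the same for all generic $f^1,\dots,f^m$, and by equivariance it is invariant.

Now $0<\dim W\le m\alpha_m$, while $\dim(\Tc(f)\cap W)\ge\alpha_m$ for generic $f$. This contradicts \eqref{eq:slope}, because $m<\kappa_LS^2-4SL^3$.

\textbf{Step 4: the weights.} Let $(\omega,\delta)\in\ker J_\ff$. By Euler's identity, $\sum_jdI(f^j)(\delta^j+\omega_jf^j/3)=0$. Steps 3 and 1 give $\delta^j=\Omega_jf^j-\omega_jf^j/3$. Then \eqref{eq:G} reads $\frac13\sum_j\omega_jG_1(f^j)=0$, and $\omega=0$ by \eqref{eq:gram}.
\end{proof}

\subsection{From rank conditions to unique recovery}

\noindent\textbf{Proof of Theorem~\ref{shell}}

Let $1\le K\le\Kl(S,L)$, and fix a generic mixture $\theta$ on $S$ shells. By Lemma~\ref{list}, its fiber consists of finitely many classes. By the same lemma we may assume that, at every $\theta'$ in the fiber, (J) holds and the second shell of each component has a finite stabilizer. Fix representatives of the classes, with $\theta$ among them.

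The window is now the additional shell $h\in\Vc^K$. Let $\Gamma_{\theta'}h$ collect the moments of $(\theta',h)$ in which this shell occurs exactly once. The linear map $\Gamma_{\theta'}$ is injective. Indeed, if $\Gamma_{\theta'}h=0$, then varying only the first shell of $\theta'$ by $h$ lies in the kernel of $dM$. By (J) this variation is an infinitesimal rotation. It fixes the second shell, so it is zero.

Suppose that $(\theta,h)$ and $(\theta',h')$ have equal moments. After an equivalence, $\theta'$ is one of the representatives. Then $h'=\Psi h$, where $\Psi$ is $\Gamma_\theta$ followed by a fixed left inverse of $\Gamma_{\theta'}$. If $\theta'=\theta$, then $h'=h$.

For each other representative, the $h$ for which $(\theta,h)$ and $(\theta',\Psi h)$ have equal moments form an algebraic set. It suffices to show that this set is proper. The bad pairs $(\theta,h)$ then form a semi-algebraic set whose fiber over a generic $\theta$ has positive codimension.

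Assume, then, that the moments agree for all $h$. We show that $\theta'$ is equivalent to $\theta$. Write $\ip xy_w=\sum_jw_j\ip{x^j}{y^j}$, and let $h_\ell\in A_\ell$ be level $\ell$ of $h$. The second moments give
\[
\|(\Psi h)_\ell\|_{w'}=\|h_\ell\|_w,\qquad\ip{\ff'_{\ell,a}}{(\Psi h)_\ell}_{w'}=\ip{\ff_{\ell,a}}{h_\ell}_w .
\]
The first identity shows that $\Psi$ preserves each $A_\ell$ and is an isometry between the two inner products. The second then gives $\ff'_{\ell,a}=\Psi\ff_{\ell,a}$.

In particular $\Psi$ commutes with the rescaling of Lemma~\ref{leading}. So we may pass to leading terms in the third moments of $h$ alone. With a polarization when $k=2$, this gives
\[
\Psi(x\cdot y)=\Psi x\cdot\Psi y\qquad(x\in A_1,\ y\in A_{k-1},\ 2\le k\le L).
\]

Since $\Hc$ is a domain, a vector $x\in A_1$ has exactly one nonzero component if and only if its annihilator in $A_1$ has dimension $3(K-1)$. The map $\Psi$ preserves this property. So it permutes the $K$ summands of $A_1$, and after reordering it acts on the $j$-th summand by an invertible map $T_j$.

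From $\sum_iT_jx_i\cdot T_jx_i=0$ we get $T_j=\lambda_jR_j$ with $\lambda_j>0$ and $R_j\in O(3)$. By multiplicativity, $\Psi$ acts on the $j$-th summand of $A_\ell$ as $\lambda_j^\ell R_j$. The isometry property at levels one and two gives $w_j=\lambda_j^2w_j'=\lambda_j^4w_j'$. So $\lambda_j=1$ and $w'=w$, and $\theta'$ is equivalent to $\theta$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{uniform}}

By \eqref{eq:N} and Lemma~\ref{mass}, $N=\kappa_LdS^3+O(LS^2)$. This gives the upper bound. For the lower bound we may assume that $S$ is large, by enlarging $C$. Put $L_*=\lceil S^{1/4}\rceil$.

If $L\le L_*$, then Proposition~\ref{manyshells} gives (J) for $\Phi_0$ whenever $K\le\kappa_LS^2-5SL^3$. Here $SL^3\le8S^{7/4}$.

If $L>L_*$, let $K\le S^2/4-CS^{7/4}$. For large $C$, Proposition~\ref{manyshells} applies at bandlimit $L_*$, and Lemma~\ref{span} applies with $r=0$ to every $k>L_*$. Marching extends (J) to bandlimit $L$.

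In both cases Lemmas~\ref{transfer} and~\ref{list} give the stated lower bound for $\Kl$. Apply it with $S-1$ shells and use Theorem~\ref{shell} to obtain the bound for $\Ku$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{exact}}

Part a. From \eqref{eq:N},
\[
N-\frac{S^2}4D\le-\frac{S(S^2-5S-2)}4\,L+\Big(1+\frac S3-\frac{5S^3}6\Big).
\]
For $S\ge6$ the right side is negative. For $S=5$ it is less than $5L/2<3D/4$, so $N<7D$. Thus $\Kc<S^2/4$ for all $S\ge5$ and $L\ge2$. Conversely, Proposition~\ref{propJ} and Lemmas~\ref{transfer} and~\ref{list} give list recovery for every $K<S^2/4$.

Part b. For $K=1$, unique recovery follows from Lemma~\ref{single} and Theorem~\ref{shell}. Let $2\le K<S^2/4$. By Proposition~\ref{propH} and Lemma~\ref{transfer}, (H) holds generically for $\Phi$.

Suppose unique recovery fails. By semi-algebraic choice there is a smooth map $\theta\mapsto\theta'=(w',\ff')$ on a nonempty open set, such that $M(\theta')=M(\theta)$ and $\theta'$ is not equivalent to $\theta$. By Lemma~\ref{list} we can shrink this set so that (H) holds at both $\ff$ and $\ff'$. The chain rule gives $\ran J_\ff\subset\ran J_{\ff'}$. Both spaces have dimension $KD$, so they are equal.

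Fix a generic $\ff$ and let $w$ vary in a small ball. For every $u\in V$, the vector $d\Phi(f'^j)u$ stays in the fixed space $\ran J_\ff$. Differentiating with respect to $w_i$ gives
\[
d^2\Phi(f'^j)(\partial_{w_i}f'^j,u)\in\ran J_\ff=\ran J_{\ff'} .
\]
By (H), $\partial_{w_i}f'^j\in\so f'^j$. So $\Phi(f'^j)$ does not depend on $w$.

The span of the $K$ vectors $\Phi(f'^j)$ therefore contains $\sum_jw_j\Phi(f^j)$ for all $w$ in the ball. By (J) the $\Phi(f^j)$ are linearly independent, so the two families are bases of the same space.

Let $X$ be the Zariski closure of $\Phi(V)$ in complex projective space. It is irreducible of dimension $D-1$. By (J), its codimension in its linear span is at least $(K-1)D\ge K$. By Theorem~\ref{trisecant}, each $\Phi(f'^j)$ is proportional to some $\Phi(f^i)$. The two vectors are equal, since both have first coordinate $1$.

After reordering, we have $\Phi(f'^j)=\Phi(f^j)$ for all $j$, and hence $w'=w$. The case $K=1$ now shows that $\theta'$ is equivalent to $\theta$, a contradiction. \hfill$\Box$

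\section{Application to sample complexity and to tomography}\label{sec4}

\subsection{Sample complexity}

Normalize the weights, and add independent Gaussian noise of variance $\sigma^2$ to the real Fourier coefficients of each image. We use two statistical results of \cite{BBK}, both for $\sigma\to\infty$.
\begin{enumerate}
\item If the moments up to order $q$ determine a given mixture up to equivalence, then $O(\sigma^{2q})$ images suffice to estimate it with any fixed accuracy and confidence.
\item Distinguishing two mixtures whose moments agree up to order $q-1$ requires at least a constant times $\sigma^{2q}$ images.
\end{enumerate}
Rotating only level two of a generic component preserves the first two moments and changes the equivalence class. So the sample complexity of a generic mixture is of order exactly $\sigma^6$ for all $K\le\Ku$.

In the range of Theorem~\ref{exact}b this gives a sharp transition. The sample complexity is of order $\sigma^6$ when $K<S^2/4$, and at least of order $\sigma^8$ when $K\ge S^2/4$.

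\subsection{The model without projection}

In the model of cryo-electron tomography the whole rotated signal is observed. The authors of \cite{BEKK} ask for bounds on heterogeneous recovery in this model in terms of the number of shells. Its moments determine the projected moments, so our lower bounds apply to it, with recovery up to $O(3)$. In particular, third moments identify $(\kappa_L-o(1))S^2$ generic structures as $S\to\infty$, uniformly in $L$. This model has more invariants, and we do not claim that the bound is sharp for it.

\appendix
\section{Summary of results from semi-algebraic and projective geometry}

\begin{prop}[Chapters 2 and 9 of \cite{BCR}]
Let $A\subset\R^n$ be a semi-algebraic set and $F:A\to\R^m$ a semi-algebraic map.
\begin{enumerate}
\item $A$ has finitely many connected components. It has empty interior if and only if $\dim A<n$, and in that case it lies in a proper algebraic set.
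\item $F(A)$ is semi-algebraic. If all nonempty fibers have dimension between $e$ and $e'$, then $\dim F(A)+e\le\dim A\le\dim F(A)+e'$.
\item (Semi-algebraic choice.) $F$ has a semi-algebraic right inverse on $F(A)$.
\item If $A$ is open, then $F$ is smooth on a dense open subset of $A$, and $\dim F(A)$ is the largest rank of $dF$ there.
\end{enumerate}
\end{prop}

\begin{theor}[Generalized trisecant lemma, see \cite{CC}]\label{trisecant}
Let $X$ be an irreducible complex projective variety whose codimension in its linear span is at least $K$. Then the span of $K$ general points of $X$ contains no other point of $X$.
\end{theor}

In the proof of Theorem~\ref{exact} the set $\Phi(V)$ is Zariski dense in $X$. So generic real signals give general points of $X$.

\end{document}
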